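\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ov}{ov}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{Stable Monotonic Eroders in Higher Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

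\maketitle

\begin{abstract}
G\'acs and T\"orm\"a characterized the one-dimensional multi-level monotonic cellular automata whose zero state withstands weak random noise, and left the multi-dimensional case open.
We show that their characterization is false in every dimension $d \geq 2$, already for three states and nearest neighbors, and we determine what their condition does characterize.
In every dimension, and even for partially ordered states, it is decidable, it implies stability, and it is equivalent to stability under errors that come in blocks of arbitrary sizes.
It is also equivalent to ordinary stability, unless $d \geq 2$ and one of finitely many computable polytopes is nonempty with empty interior.
\end{abstract}

\section{Introduction}

A cellular automaton (CA) is a lattice of cells that repeatedly update their states by a common local rule.
It is \emph{monotonic} if the states are ordered and the rule preserves the order.
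Suppose that all cells start in the lowest state $0$, and that each update may go wrong with a small probability.
The automaton is a \emph{stable eroder} if every cell remains likely to be in state $0$ at all times.

Toom \cite{To80} characterized the stable eroders with two states in every dimension: they are the automata that erase every finite island of nonzero states, and this can be tested by intersecting finitely many convex hulls.
With more states, erasing islands does not guarantee stability \cite{To76}.
In one dimension, Gal'perin \cite{Ga76,Ga77} described the automata that erase islands in terms of the speeds of interfaces, and G\'acs and T\"orm\"a \cite{GT} proved that stability is equivalent to a \emph{stability condition} that can be read off the same speeds.
Their condition makes sense in every dimension.
They left open the characterization of stable eroders for $d \geq 2$, as well as the decidability of the condition there.
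Directional speeds and deterministic erosion in the plane are studied in \cite{SLT,SRT}, and de Menezes and Toom \cite{MT} found a planar automaton that erases islands in superlinear time and is unstable.
As far as we know, neither implication of the theorem of \cite{GT} had been settled for $d \geq 2$.

In this article we settle both implications and the decidability question.
The stability condition is sufficient and decidable in every dimension, but it is not necessary in any dimension $d \geq 2$.
Our counterexample has the same interface speeds, in all directions, as an automaton that erases nothing, so no condition on these speeds can characterize stability.
We also show that necessity fails only in a borderline case, and that it is restored for all automata when errors may come in large blocks.
The positive results hold for partially ordered state sets, and contain the theorem of \cite{GT}.

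We first express the interface speeds as values of a mean payoff game, which gives decidability.
Sufficiency follows from a weighted form of Toom's argument that can be applied repeatedly, once for each level.
For necessity we use the idea of \cite{To76,GT} that errors restore the interior of a large island.
The counterexample removes an island one layer at a time.
It does so slowly, and we prove its stability by a Peierls argument in which distances are charged logarithmically.
The only substantial result that we use without proof is the positional determinacy of mean payoff games.

\section{Definitions}

The state set $S$ is a finite partially ordered set with a least element $0$ and a greatest element $m \neq 0$.
The case treated in \cite{GT} is the chain $\{0, 1, \ldots, m\}$.
For $a \leq b$ in $S$ we write $[a,b] = \{c \in S \mid a \leq c \leq b\}$.
Configurations $x \in S^{\Z^d}$ are ordered cellwise, and $\hat a$ is the constant configuration with value $a$.
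We write $|\cdot|$ for the maximum norm and $\|\cdot\|$ for the Euclidean norm.
Distances and diameters refer to the maximum norm.

A \emph{cellular automaton} of radius $r \geq 1$ is a map $f : S^{\Z^d} \to S^{\Z^d}$ of the form $f(x)_v = F((x_{v+u})_{u \in \cN})$, where $\cN = \{-r, \ldots, r\}^d$ and $F : S^{\cN} \to S$ is the \emph{local rule}.
A state $a$ is \emph{quiescent} if $f(\hat a) = \hat a$.
Throughout, $f$ is monotonic, meaning that $x \leq x'$ implies $f(x) \leq f(x')$, and the states $0$ and $m$ are quiescent.

Points of $\Z^d$ are \emph{cells}, and points $(v,t)$ of space-time are \emph{sites}.
A \emph{history} is a sequence of configurations $\eta = (\eta^t)_{t \geq 0}$ with $\eta^0 = \hat 0$.
A site $(v,t)$ with $t \geq 1$ is an \emph{error} if $\eta^t_v \neq f(\eta^{t-1})_v$.
A random history is an \emph{$\epsilon$-perturbation} of $f$ if any $j$ given distinct sites are all errors with probability at most $\epsilon^j$.
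(In \cite{GT}, a perturbation also specifies the evolution from other initial configurations.
This makes no difference here, since our instability results use independent errors.)

An \emph{$N$-block} is a set $Nz + \{1, \ldots, N\}^{d+1}$ with $z \in \Z^{d+1}$.
A random history is a \emph{block perturbation} if its errors are covered by a random family of \emph{faulty} blocks such that, for each $N \geq 1$, any $j$ given distinct $N$-blocks are all faulty with probability at most $\epsilon_N^j$.
Its \emph{strength} is
\[
  \kappa = \sum_{N \geq 1} \epsilon_N^{1/(d+1)}.
\]
The $N$th term compares the size of the faulty $N$-blocks with their typical spacing.
An $\epsilon$-perturbation is a block perturbation of strength $\epsilon^{1/(d+1)}$.

The state of a site is unchanged if we keep the history inside its backward light cone and follow $f$ everywhere else.
When looking for the errors responsible for one nonzero state, we may therefore assume that there are finitely many errors.

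\section{Eroders and Forcing Sets}

An \emph{island} is a configuration with finitely many nonzero states, and $f$ is an \emph{eroder} if the orbit of every island reaches $\hat 0$.

\begin{definition}
The automaton $f$ is a \emph{stable eroder} if the supremum of $\Pr[\eta^t_v \neq 0]$, over all sites and all $\epsilon$-perturbations, tends to $0$ with $\epsilon$.
It is a \emph{stable eroder at all scales} if the supremum over all sites and all block perturbations of strength at most $\kappa$ tends to $0$ with $\kappa$.
\end{definition}

The second property implies the first.
The next definition is from \cite{GT}.

\begin{definition}
Let $a < b$ be quiescent and $k \geq 1$.
A finite set $V \subset \Z^d$ is \emph{$a,b$-forcing at level $k$} if $f^k(x)_0 \leq a$ whenever $x \leq \hat b$ and $x$ is at most $a$ on $V$.
Let $\cV^k_{a,b}$ be the family of minimal such sets, and put
\[
  \tau^k_{a,b} = \bigcap_{V \in \cV^k_{a,b}} \conv V .
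\]
We call $f$ \emph{$a,b$-shrinking} if some $\tau^k_{a,b}$ is empty.
A \emph{shrinking chain} is a sequence of quiescent states $a_1 < \cdots < a_n$ such that $f$ is $a_i,a_{i+1}$-shrinking for each $i < n$.
The \emph{stability condition} asks for a shrinking chain from $0$ to $m$.
\end{definition}

The members of $\cV^k_{a,b}$ are nonempty subsets of $[-kr,kr]^d$.
To describe the borderline case, we put
\[
  W_{a,b} = \bigcap_{k \geq 1} \bigl( -\tfrac{1}{k} \tau^k_{a,b} \bigr).
\]
We will see that $W_{a,b}$ is a computable rational polytope, and that it is empty exactly when $f$ is $a,b$-shrinking.
Call $f$ \emph{degenerate} if some $W_{a,b}$ is nonempty and has empty interior.

\begin{theorem}
\label{thm:Main}
Let $f$ be a monotonic CA on $S^{\Z^d}$, where $d \geq 1$.
\begin{enumerate}
\item[(a)] The automaton $f$ is a stable eroder at all scales if and only if it satisfies the stability condition.
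In particular, the condition implies that $f$ is a stable eroder.
\item[(b)] If $d = 1$, or if $f$ is not degenerate, then $f$ is a stable eroder if and only if it satisfies the stability condition.
\item[(c)] Being $a,b$-shrinking, the stability condition, and degeneracy are all decidable from the local rule.
\end{enumerate}
\end{theorem}

The hypothesis of part (b) cannot be removed.

\begin{theorem}
\label{thm:Counter}
For every $d \geq 2$, there is a stable eroder on $\{0,1,2\}^{\Z^d}$ with the von Neumann neighborhood that does not satisfy the stability condition.
\end{theorem}

We prove Theorem~\ref{thm:Main} in Sections~\ref{sec:Rates}--\ref{sec:Nec} and Theorem~\ref{thm:Counter} in Section~\ref{sec:Counter}.

\section{Gal'perin Rates in Any Dimension}
\label{sec:Rates}

Fix quiescent states $a < b$ and let $Q = [a,b] \setminus \{b\}$.
The \emph{step} of type $a,b$ with normal $p \in \R^d \setminus \{0\}$ and offset $y \in \R$ is the configuration with $x_v = b$ for $p \cdot v \leq y$ and $x_v = a$ elsewhere.
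Its orbit takes values in $[a,b]$.

For $c \in Q$, let $\Pi_c = \{\pi \in [a,b]^{\cN} \mid F(\pi) \leq c\}$.
This set contains the constant pattern $a$ and does not contain the constant pattern $b$.
Define $Y^0_c(p) = 0$ and
\begin{equation}
\label{eq:MinMax}
  Y^{t+1}_c(p) = \min_{\pi \in \Pi_c} \; \max_{u \in \cN,\ \pi_u \neq b} \bigl( Y^t_{\pi_u}(p) - p \cdot u \bigr).
\end{equation}

\begin{lemma}
\label{lem:Threshold}
Let $x$ be the step with normal $p$ and offset $y$, and let $c \in Q$.
Then $f^t(x)_v \not\leq c$ if and only if $p \cdot v \leq y + Y^t_c(p)$.
\end{lemma}

\begin{proof}
This is clear for $t = 0$.
By monotonicity, $f^{t+1}(x)_v \not\leq c$ holds exactly when for every $\pi \in \Pi_c$ there is $u \in \cN$ with $f^t(x)_{v+u} \not\leq \pi_u$.
Such a $u$ has $\pi_u \neq b$, and the claim follows by induction.
\end{proof}

By \eqref{eq:MinMax}, $Y^t_c(p)$ is the value of $t$ rounds of the following game.
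A round starts at a position $c \in Q$.
Player Min picks $\pi \in \Pi_c$.
Player Max then picks $u$ with $\pi_u \neq b$ and is paid $-p \cdot u$, and the next round starts at $\pi_u$.
A strategy is \emph{positional} if its choices depend only on $c$, for Min, or only on $(c,\pi)$, for Max.
The theorem of Ehrenfeucht and Mycielski \cite{EM} states that each starting position $c$ of such a finite game has a value $\nu_c(p)$ in the following sense.
Min has a positional strategy that keeps the upper limit of the mean payment per round at most $\nu_c(p)$, and Max has a positional strategy that keeps its lower limit at least $\nu_c(p)$.

As in \cite{ZP}, this implies
\begin{equation}
\label{eq:Deviation}
  |Y^t_c(p) - t \nu_c(p)| \leq K \|p\|, \qquad K = 2 |S| r \sqrt d .
\end{equation}
Indeed, when Max follows his strategy, every closed walk reachable from $c$ has mean payment at least $\nu_c(p)$, since Min could repeat it forever.
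Deleting closed walks from a play of $t$ rounds leaves fewer than $|S|$ rounds, and both $\nu_c(p)$ and all payments are at most $r \sqrt d \|p\|$ in absolute value.
This gives the lower bound on $Y^t_c(p)$, and the strategy of Min gives the upper bound.

\begin{definition}
The \emph{Gal'perin rate} of $f$ in direction $p$ is $h_{a,b}(p) = \nu_a(p)$.
\end{definition}

For a unit vector $p$, this is the speed at which the states above $a$ advance from a step.

A positional strategy $\sigma = (\pi^c)_{c \in Q}$ of Min defines a directed multigraph on $Q$, with an edge labeled $-u$ from $c$ to $\pi^c_u$ whenever $\pi^c_u \neq b$.
Let $P_\sigma \subset \R^d$ be the convex hull of the mean labels of the simple cycles reachable from $a$.
The best mean payment that Max can obtain against $\sigma$ is that of a reachable simple cycle, so
\begin{equation}
\label{eq:Rate}
  h_{a,b}(p) = \min_\sigma \max_{\zeta \in P_\sigma} p \cdot \zeta .
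\end{equation}

\begin{proposition}
\label{prop:Wulff}
We have
\[
  W_{a,b} = \{\zeta \in \R^d \mid p \cdot \zeta \leq h_{a,b}(p) \text{ for all } p \neq 0\} = \bigcap_\sigma P_\sigma ,
\]
and $f$ is $a,b$-shrinking if and only if this set is empty.
\end{proposition}

\begin{proof}
Let $x$ be the step with normal $p$ and offset $-y$.
Then $f^k(x)_0 \leq a$ holds exactly when $\{u \mid -p \cdot u < y\}$ includes a member of $\cV^k_{a,b}$.
By Lemma~\ref{lem:Threshold}, it also holds exactly when $Y^k_a(p) < y$.
Hence $Y^k_a(p) = \min_{V \in \cV^k_{a,b}} \max_{u \in V} (-p \cdot u)$, and so
\[
  -\tau^k_{a,b} = \{\zeta \mid p \cdot \zeta \leq Y^k_a(p) \text{ for all } p \neq 0\}.
\]
Since $\Pi_a \subset \Pi_c$, we have $Y^t_c \leq Y^t_a$ for all $c \in Q$.
Then \eqref{eq:MinMax} gives $Y^{k+t}_a \leq Y^k_a + Y^t_a$, so that $h_{a,b} = \lim_k Y^k_a/k = \inf_k Y^k_a / k$.
This proves the first equality, and the second follows from \eqref{eq:Rate}.

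If some $\tau^k_{a,b}$ is empty, so is $W_{a,b}$.
Otherwise pick $\zeta_k \in -\frac1k \tau^k_{a,b}$ for each $k$.
This sequence is bounded, and any limit point $\zeta$ satisfies $p \cdot \zeta \leq h_{a,b}(p)$ for all $p$.
\end{proof}

The finitely many rational polytopes $P_\sigma$ can be computed from $F$, so Theorem~\ref{thm:Main}(c) follows by linear programming.
For two states, Proposition~\ref{prop:Wulff} gives Toom's intersection of convex hulls, up to sign.

We also need to know what lies just behind the advancing front.
For chains in one dimension, a statement of this kind goes back to \cite{Ga76}.

\begin{lemma}
\label{lem:Plateau}
For every unit vector $p$ there are $\delta > 0$ and a quiescent state $c$ with $a < c \leq b$ such that the following holds.
If $x$ is the step with normal $p$ and offset $y$, and $\theta = p \cdot v - y - t h_{a,b}(p)$, then
\begin{enumerate}
\item[(i)] $f^t(x)_v = a$ if $\theta > K$,
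\item[(ii)] $f^t(x)_v \geq c$ if $\theta \leq -K$, and
\item[(iii)] $f^t(x)_v = c$ if $K - \delta t < \theta \leq -K$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use Lemma~\ref{lem:Threshold} and \eqref{eq:Deviation}, which give (i) at once.
Let $Q' = \{e \in Q \mid \nu_e(p) = \nu_a(p)\}$.
As $Y^t_e \leq Y^t_a$, we can choose $\delta > 0$ with $\nu_e(p) \leq \nu_a(p) - \delta$ for all $e \in Q \setminus Q'$.
If $\theta \leq -K$, then $f^t(x)_v \not\leq e$ for all $e \in Q'$, so $f^t(x)_v \in [a,b] \setminus Q'$.
If also $\theta > K - \delta t$, then $f^t(x)_v \leq e$ for all $e \in [a,b] \setminus Q'$.
Such sites exist for large $t$.
Hence $[a,b] \setminus Q'$ has a least element $c$, and (ii) and (iii) hold.
We have $c \neq a$ because $a \in Q'$.
For large $t$, some site $(v,t+1)$ lies in the range of (iii) together with all $(v+u,t)$ for $u \in \cN$, so $c$ is quiescent.
\end{proof}

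\section{Stability Condition is Sufficient}
\label{sec:Suff}

We descend along a shrinking chain, treating the sites whose states are too high for one level as errors for that level.
These sites form large connected sets, so Toom's theorem does not apply to them.
We prove a version of it in which a connected set of errors is weighted by its diameter.
Its conclusion has the same form as its hypothesis, which allows us to iterate.

A subset of $\Z^D$ is \emph{connected} if it is connected by steps of maximum norm $1$.
Write $X^{+\rho}$ for the set of points within distance $\rho$ of $X$.
The \emph{weight} of a finite nonempty set is $w(B) = 1 + \diam B$.
For a finite family $\cA$ of such sets, possibly with repetitions, let $w(\cA)$ be the sum of their weights, and let $\ell(\cA)$ be the least cardinality of a connected set that meets all of them.

\begin{definition}
A map $\Psi$ on the finite subsets of $\Z^D$ is \emph{tame}, with constant $C \geq 1$, if it has the following properties.
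\begin{enumerate}
\item[(T1)] It preserves inclusions, and $X^{+1} \subset \Psi(X)$.
\item[(T2)] If $\Psi(X_1), \ldots, \Psi(X_j)$ are pairwise disjoint, then their union is $\Psi(\bigcup_i X_i)$.
\item[(T3)] If $X$ is the union of a finite family $\cB$ of nonempty connected sets, then every component $\Gamma$ of $\Psi(X)$ includes the members of a nonempty subfamily $\cA \subset \cB$ with $w(\Gamma) + \ell(\cA) \leq C w(\cA)$.
\end{enumerate}
\end{definition}

\begin{lemma}
\label{lem:Compose}
A composition of tame maps is tame.
\end{lemma}

\begin{proof}
Let $\Psi$ and $\Psi'$ be tame with constants $C$ and $C'$.
Properties (T1) and (T2) of $\Psi' \circ \Psi$ are immediate.
Let $\Gamma$ be a component of $\Psi'(\Psi(X))$.
Applying (T3) for $\Psi'$ to the family of components of $\Psi(X)$ gives a subfamily $\cA'$.
Applying (T3) for $\Psi$ to each $\Gamma' \in \cA'$ gives pairwise disjoint families $\cA_{\Gamma'} \subset \cB$.
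Let $\cA$ be their union.
Two connected sets that both meet $\Gamma'$ can be joined by adding at most $w(\Gamma')$ points.
Therefore
\[
  w(\Gamma) + \ell(\cA) \leq w(\Gamma) + \ell(\cA') + \sum_{\Gamma' \in \cA'} \bigl( w(\Gamma') + \ell(\cA_{\Gamma'}) \bigr) \leq (C'+1) C w(\cA). \qedhere
\]
\end{proof}

The next proof evaluates linear forms with sum zero at a tuple of ``poles''.
This device is Toom's \cite{To80}; see also \cite{Gacs,SST}, and \cite{HS} for its use in bootstrap percolation.

\begin{lemma}
\label{lem:Toom}
Let $\rho \geq 1$ be an integer and let $Z_1, \ldots, Z_n$ be nonempty subsets of $\{-\rho, \ldots, \rho\}^D$.
Suppose there are linear forms $L_i$ with $\sum_i L_i = 0$ and $L_i > 0$ on $Z_i$.
Let $[X]$ be the least superset of $X$ that contains $z$ whenever it meets all of $z + Z_1, \ldots, z + Z_n$.
Then $\Psi(X) = [X^{+\rho}]^{+\rho}$ is tame.
\end{lemma}

\begin{proof}
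Property (T1) is clear.
In (T2), the sets $[X_i^{+\rho}]$ are more than $2\rho$ apart, so the closure adds nothing to their union.
It remains to prove (T3) and the finiteness of $\Psi(X)$.
Scale the forms so that $L_i \geq \rho$ on $Z_i$, and choose $\lambda$ with $\sum_i |L_i(u)| \leq \lambda |u|$ for all $u$.
Put $C_0 = (2\rho+1)(1+\lambda)$ and $C_1 = C_0 + (n+\lambda)(1+\rho)$.

We construct $[X^{+\rho}]$ as a union of \emph{groups}.
Each group $G$ carries a subfamily $\cB_G$, and these subfamilies partition $\cB$.
Initially there is one group $B^{+\rho}$, carrying $B$, for each $B \in \cB$.
If two groups are within distance $2\rho+1$, we \emph{merge} them and unite their subfamilies.
Suppose that no merge is possible, and that some $z$ outside all groups is such that every $z + Z_i$ meets a group.
These groups are within distance $2\rho$ of each other, so they coincide, and we \emph{grow} this group by adding $z$.

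We maintain the following invariant.
For every group $G$ and all poles $z_1, \ldots, z_n \in G$, there are a nonempty $\cA \subset \cB_G$ and a connected set $T$, containing the poles and meeting every member of $\cA$, such that
\begin{equation}
\label{eq:Poles}
  |T| + \sum_i L_i(z_i) \leq C_1 w(\cA) - C_0 .
\end{equation}

For an initial group $B^{+\rho}$, join the poles to a point $q \in B$ by shortest paths.
Since $\sum_i L_i(z_i) = \sum_i L_i(z_i - q)$, the left side is at most $(n+\lambda)(w(B)+\rho)$, as required.

Suppose that $G'$ and $G''$ are merged, with $q' \in G'$, $q'' \in G''$ and $|q' - q''| \leq 2\rho+1$.
Let $J = \{i \mid z_i \in G'\}$.
Apply the invariant to $G'$ with the poles $z_i$ for $i \in J$ and $q'$ for $i \notin J$.
Apply it to $G''$ with the poles $q''$ for $i \in J$ and $z_i$ for $i \notin J$.
The two sums of linear forms add up to $\sum_i L_i(z_i) + \sum_{i \in J} L_i(q'' - q')$.
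Unite the two subfamilies, which are disjoint, and join the two connected sets by a shortest path from $q'$ to $q''$.
(If all poles lie in one of the two groups, we simply use the invariant for that group.)
The left side of \eqref{eq:Poles} exceeds the sum of the two old left sides by at most $C_0$, and the right side exceeds the sum of the old right sides by exactly $C_0$.

Suppose that $G$ is grown by $z$.
Replace each pole $z_i = z$ by a point of $G \cap (z + Z_i)$ and apply the invariant.
Moving such a pole back to $z$ adds at most $\rho$ points to $T$ and decreases $L_i(z_i)$ by at least $\rho$.
So the invariant is preserved.

Now let $z, z' \in G$ realize the diameter of $G$, named so that $L_1(z - z') \geq 0$.
Note that $n \geq 2$.
With $z_1 = z$ and all other poles at $z'$, the sum in \eqref{eq:Poles} is nonnegative, so $w(G) \leq |T| \leq C_1 w(\cA)$.
Thus the groups stay bounded and the construction stops.
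At that point the union of the groups is $[X^{+\rho}]$, and the components of $\Psi(X)$ are the sets $G^{+\rho}$.
Hence (T3) holds with $C = 2C_1 + 2\rho$.
\end{proof}

\begin{proposition}
\label{prop:Tame}
If $f$ satisfies the stability condition, then there is a tame map $\Psi$ on $\Z^{d+1}$ with the following property.
If $X$ is finite and all errors of a history lie in $X^{+1}$, then all its nonzero sites lie in $\Psi(X)$.
\end{proposition}

\begin{proof}
Let $a < b$ be consecutive states of the chain, let $\tau^k_{a,b} = \emptyset$, and write $\cV^k_{a,b} = \{V_1, \ldots, V_n\}$.
The compact convex set $\prod_i \conv V_i$ misses the diagonal of $(\R^d)^n$.
Separating the two gives linear forms $l_i$ on $\R^d$ with sum zero such that the numbers $\mu_i = \min_{V_i} l_i$ have a positive mean $\bar\mu$.
The forms $L_i(v,t) = l_i(v) + (\mu_i - \bar\mu) t/k$ have sum zero, and $L_i \geq \bar\mu$ on $Z_i = V_i \times \{-k\}$.
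Let $\Psi_{a,b}$ be the tame map given by Lemma~\ref{lem:Toom} with $\rho = kr+1$.

Extend the history by $\hat 0$ to negative times.
Suppose that $X'$ is finite and that $(X')^{+1}$ contains all errors and all sites with a state $\not\leq b$.
Let $z = (v,t) \notin (X')^{+\rho}$ have a state $\not\leq a$.
Within distance $kr$ of $z$ there are no errors and all states are at most $b$.
So $\eta^t_v = f^k(\eta^{t-k})_v$, and since $V_i$ is forcing, each $z + Z_i$ contains a site with a state $\not\leq a$.
By induction on $t$, all sites with a state $\not\leq a$ lie in $[(X')^{+\rho}]$.
Thus $\Psi_{a,b}(X')$ contains these sites, as well as all errors.

Start with $b = m$ and $X' = X$, and descend along the chain.
The composition of the maps $\Psi_{a,b}$ is tame by Lemma~\ref{lem:Compose}.
\end{proof}

We finish with an estimate of the kind used for greedy lattice animals \cite{Martin}.

\begin{proof}[Proof of sufficiency in Theorem~\ref{thm:Main}]
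Put $D = d+1$, and fix a block perturbation and a site $z$.
Let $n_N(T)$ be the number of faulty $N$-blocks that meet $T$, and let
\[
  G_N = \min \Bigl( 1, \ \sup_T \frac{N n_N(T)}{|T|} \Bigr),
\]
where $T$ ranges over the finite connected sets containing $z$.
Suppose that $z$ is nonzero.
Apply Proposition~\ref{prop:Tame} and (T3) to finitely many faulty blocks that cover the errors in its light cone.
We obtain a connected set $T \ni z$ with $|T| \leq C \sum_N N n_N(T)$.
Hence $\sum_N G_N \geq 1/C$.

Let $0 < \theta < 1$.
If $G_N > \theta$, then some connected $T \ni z$ meets $j \geq 1$ faulty $N$-blocks and has $|T| < Nj/\theta$.
Walk from $z$ around a spanning tree of $T$.
Let $z_1, \ldots, z_j \in \Z^D$ be the indices of these blocks in the order of first visit, and let $z_0$ be the index of the $N$-block containing $z$.
Then $\sum_i |z_i - z_{i-1}| \leq 2|T|/N + j \leq 3j/\theta$.
The number of sequences with this property is at most
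\[
  e^{3j} \Bigl( \sum_{u \in \Z^D} e^{-\theta |u|} \Bigr)^j \leq (C_2 \theta^{-D})^j,
\]
where $C_2$ depends only on $D$.
Summing over $j$ gives $\Pr[G_N > \theta] \leq 2 C_2 \epsilon_N \theta^{-D}$; this is trivial when the right side exceeds $1$.
As $D \geq 2$, integration yields $\mathbb{E} G_N \leq (1 + 2C_2) \epsilon_N^{1/D}$.
By Markov's inequality, $z$ is nonzero with probability at most $C(1+2C_2)\kappa$.
\end{proof}

\section{When the Stability Condition is Necessary}
\label{sec:Nec}

In this section $f$ does not satisfy the stability condition.
Let $\omega$ be minimal among the quiescent states from which a shrinking chain, possibly trivial, leads to $m$.
Then $\omega \neq 0$, and by Proposition~\ref{prop:Wulff} we have $W_{a,\omega} \neq \emptyset$ for every quiescent $a < \omega$.
We show by downward induction that noise turns a sea of $a$-states into a sea of $\omega$-states.
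A large ball of $\omega$-states is locally a step, and by Lemma~\ref{lem:Plateau} its front is followed by a quiescent state above $a$.
By the induction hypothesis, noise soon turns this state into $\omega$.
The ball therefore lives much longer than its radius, and such balls end up covering everything.

Fix $0 < \epsilon < 1$.
Let $\cM$ be a finite set of powers of two with $1 \in \cM$.
In the \emph{$\cM$-process}, all $N$-blocks with $N \in \cM$ are faulty independently with probability $\epsilon$.
Sites in faulty blocks get the state $\omega$, and all other sites follow $f$.
We start the process at arbitrary times from arbitrary configurations $x \leq \hat\omega$, always with the same faulty blocks.
It stays below $\hat\omega$, and it is monotonic both in $x$ and in the set of faulty blocks.

\begin{definition}
The set $\cM$ \emph{fills} a quiescent state $a \leq \omega$ if there are $C, \gamma > 0$ such that the $\cM$-process started from $\hat a$ at any time $t_0$ satisfies $\Pr[\eta^{t_0+t}_v \neq \omega] \leq C e^{-\gamma t}$ for all $v$ and all $t \geq 0$.
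A quiescent state $a < \omega$ is \emph{regular} if $d = 1$ or $W_{a,\omega}$ has an interior point.
\end{definition}

\begin{proposition}
\label{prop:Fill}
Let $a < \omega$ be quiescent, and suppose that $\cM$ fills every quiescent $c$ with $a < c \leq \omega$.
Then $\cM \cup \{N\}$ fills $a$ for some power of two $N$.
If $a$ is regular, then $\cM$ itself fills $a$.
\end{proposition}

We fix such $a$ and $\cM$, and prepare the proof with two lemmas on the $\cM$-process.
Both hold for every starting time, and they remain true with the same constants when $\cM$ is enlarged.

\begin{lemma}
\label{lem:Front}
There are $\zeta \in \R^d$, $\varrho \geq 0$ and $K_1, \gamma_1 > 0$, with $\varrho > 0$ if $a$ is regular, such that the following holds.
Start from a step of type $a,\omega$ with unit normal $p$ and offset $y$, and let $c$ be given by Lemma~\ref{lem:Plateau}.
Then after $t$ steps, except with probability $e^{-\gamma_1 t}$, every cell $v$ with $p \cdot v \leq y + t(p \cdot \zeta + \varrho) - K_1$ has a state at least $c$.
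\end{lemma}

\begin{proof}
For $d \geq 2$, choose a closed Euclidean ball in $W_{a,\omega}$, with center $\zeta$ and radius $\varrho \geq 0$, taking $\varrho > 0$ if possible.
Then $h_{a,\omega}(p) \geq p \cdot \zeta + \varrho$, and Lemma~\ref{lem:Plateau}(ii) gives the claim with probability $1$.

For $d = 1$, take any $\zeta \in W_{a,\omega}$.
As in \cite{GT}, the errors give the front an extra drift.
We treat $p = 1$, the other direction being symmetric, and we may take $y = 0$ at the cost of increasing $K_1$ by one.
Let $x$ be the step and $h = h_{a,\omega}(1) \geq \zeta$.
Modify $f^t(x)$ by writing $c$ in all cells $v \leq th - K$.
By Lemma~\ref{lem:Plateau}(iii), the modified configurations form an orbit of $f$ as soon as $\delta t \geq 2K + 2r$.
Translating in space and time, we get an orbit $(\xi^t)_{t \geq 0}$ with values in $[a,\omega]$, and a positive integer $K_2$, such that $\xi^t_v = c$ for $v \leq th - K_2$ and $\xi^t_v = a$ for $v > th$.
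In particular $\xi^0 \leq x$.

Count time from the start of the process, and put $j_0 = 0$.
Let $j_t = j_{t-1} + 1$ if all $K_2+1$ cells of the interval $(th - K_2 + j_{t-1},\, th + j_{t-1} + 1]$ are faulty $1$-blocks at time $t$, and $j_t = j_{t-1}$ otherwise.
The translates of $\xi^t$ by $j_{t-1}$ and by $j_{t-1}+1$ agree outside this interval.
By induction, $\eta^t_v \geq \xi^t_{v - j_t}$ for all $v$ and $t$.
The variable $j_t$ is binomial with parameters $t$ and $\epsilon^{K_2+1}$, so the claim holds with $\varrho = \epsilon^{K_2+1}/2$ by Hoeffding's inequality.
\end{proof}

For $q \in \R^d$, let $x(q,R)$ be the configuration with state $\omega$ in the cells $v$ with $\|v - q\| \leq R$, and state $a$ elsewhere.

\begin{lemma}
\label{lem:Ball}
There is $K_3$ such that the following holds for all large $R$, all $q$, and all integers $t \in [\sqrt R/2, \sqrt R]$.
Except with probability $\exp(-R^{1/5})$, the process started from $x(q,R)$ is at least $x(q + t\zeta,\, R + \varrho t - K_3 R^{1/4})$ after $t$ steps.
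\end{lemma}

\begin{proof}
Fix a cell $v$ with $\|v - q - t\zeta\| \leq R + \varrho t - K_3 R^{1/4}$.
Only the initial states within Euclidean distance $\lambda = \sqrt d\, r t$ of $v$ affect its final state.
If $\|v - q\| \leq R - \lambda$, that state is $\omega$.
Otherwise let $p = (v-q)/\|v-q\|$.
Suppose that $\|u - v\| \leq \lambda$ and $p \cdot (u - q) \leq R - dr^2$.
Then $p \cdot (u-q) \geq R - 2\lambda \geq 0$, and hence $\|u-q\|^2 \leq (R - dr^2)^2 + \lambda^2 \leq R^2$.
To bound the final state of $v$ from below, we may therefore start from the step with normal $p$ and offset $y = p \cdot q + R - dr^2$.

Let $s = \lceil R^{1/4} \rceil$.
If $K_3$ is a large enough constant, every $u$ with $|u - v| \leq rs$ satisfies
\[
  p \cdot u \leq p \cdot q + R + t(p \cdot \zeta + \varrho) - K_3 R^{1/4} + \sqrt d\, r s \leq y + (t-s)(p \cdot \zeta + \varrho) - K_1 .
\]
By Lemma~\ref{lem:Front}, all these cells have states at least $c$ after $t - s$ steps, except with probability $e^{-\gamma_1(t-s)}$.
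In that case, the final state of $v$ is at least its state in the process started from $\hat c$ at that time.
Since $\cM$ fills $c$, the cell $v$ ends in a state other than $\omega$ with probability at most $e^{-\gamma_1(t-s)} + Ce^{-\gamma s}$.
Now sum over the $O(R^d)$ choices of $v$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:Fill}]
Let $N$ be a large power of $4$, larger than all members of $\cM$.
We use the $\cM$-process if $a$ is regular, and the $(\cM \cup \{N\})$-process otherwise.

\emph{Large balls persist.}
Let $t \leq N^{9/8}$ be a multiple of $N$, and start from $x(q,2N)$.
Apply Lemma~\ref{lem:Ball} in at most $N^{5/8}$ rounds of $\sqrt N$ steps each, ignoring the gain $\varrho \sqrt N$.
The radius decreases by at most $N^{5/8} K_3 (2N)^{1/4} \leq N$ in total.
So after $t$ steps the process is at least $x(q + t\zeta, N)$, except with probability $N \exp(-N^{1/5})$.

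\emph{Large balls appear.}
We claim that there are a positive integer $M$ and $\beta > 0$, independent of $N$, with the following property.
For any $q$, the process started from $\hat a$ at a multiple of $N$ is at least $x(q,2N)$ after $MN$ steps, with probability at least $\beta$.

If $a$ is not regular, then $5^d$ faulty $N$-blocks suffice, and we take $M = 1$ and $\beta = \epsilon^{5^d}$.
If $a$ is regular, put $t_i = \lfloor \sqrt{R_i} \rfloor$ and $R_{i+1} = R_i + \varrho t_i/2$.
Choose the constant $R_0$ so large that Lemma~\ref{lem:Ball} applies, that $\varrho t_i / 2 \geq K_3 R_i^{1/4}$ for all $i$, and that $\sum_i \exp(-R_i^{1/5}) \leq 1/2$.
Then with probability at least $1/2$, a ball of radius $R_0$ grows to radius $2N$ in a deterministic time $t' \leq 6N/\varrho$, while its center moves by $t'\zeta$.
Take $M > 6/\varrho$.
With probability at least $\epsilon^{(2R_0+1)^d}$, faulty $1$-blocks produce $x(q - t'\zeta, R_0)$ exactly $MN - t'$ steps after the start.
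The later growth does not depend on these $1$-blocks, so we can take $\beta = \epsilon^{(2R_0+1)^d}/2$.

\emph{Conclusion.}
Let $J = \lfloor N^{1/8}/M \rfloor$ and $T = JMN$.
Start from $\hat a$ at a multiple of $T$, and let $\phi_n$ be the supremum over $v$ of the probability that $v$ is not in state $\omega$ after $nT$ steps.
The process always stays above $\hat a$.
For $j = 1, \ldots, J$, the $j$th interval of $MN$ steps produces $x(v - (T - jMN)\zeta, 2N)$ from $\hat a$ with probability at least $\beta$.
These events are independent, because no block meets two of the intervals.
Each of these balls covers $v$ after $T$ steps if it persists.
Hence
\[
  \phi_1 \leq (1-\beta)^J + JN \exp(-N^{1/5}),
\]
and we can fix $N$ so large that $(2rT+1)^d \phi_1 \leq 1/2$.

Suppose that $v$ is not in state $\omega$ after $(n+1)T$ steps.
Then some cell within distance $rT$ of $v$ is not in state $\omega$ after $nT$ steps.
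Moreover, the process restarted from $\hat a$ at that time fails to put $v$ in state $\omega$.
These two events are independent, so $\phi_{n+1} \leq (2rT+1)^d \phi_n \phi_1 \leq \phi_n/2$.
Rounding the initial time up and the final time down to multiples of $T$ changes only the constants, so $a$ is filled.
\end{proof}

\begin{proof}[Proof of necessity in Theorem~\ref{thm:Main}]
The set $\{1\}$ fills $\omega$, and a filled state remains filled when $\cM$ is enlarged.
By downward induction, Proposition~\ref{prop:Fill} gives a set $\cM$ with $|\cM| \leq |S|$ that fills $0$.
The $\cM$-process started from $\hat 0$ is a block perturbation of strength at most $|S| \epsilon^{1/(d+1)}$, and it has $\Pr[\eta^t_v = 0] \to 0$ as $t \to \infty$.
Since $\epsilon$ was arbitrary, $f$ is not a stable eroder at all scales.

If $d = 1$ or $f$ is not degenerate, then every quiescent $a < \omega$ is regular, and $\cM = \{1\}$.
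The process is then an $\epsilon$-perturbation, so $f$ is not a stable eroder.
\end{proof}

\section{Stability Condition is Not Necessary in General}
\label{sec:Counter}

In one dimension, Lemma~\ref{lem:Front} shows that noise always speeds up a front.
In higher dimensions a flat front can keep its exact speed, because the bumps that errors put on it are eroded from the sides.
For binary growth models this effect was studied by Gravner and Griffeath \cite{GG}.
We use two opposite fronts of this kind to trap an island.

\begin{definition}
Let $d \geq 2$ and let $g$ be a monotonic CA on $S^{\Z^{d-1}}$.
Write the cells of $\Z^d$ as $(v,y)$, and call $y \in \Z$ the \emph{height}.
The \emph{stacking} of $g$ is the monotonic CA
\[
  g^\sharp(x)_{(v,y)} =
  \begin{cases}
    m, & \text{if } x_{(v,y-1)} \neq 0 \text{ and } x_{(v,y+1)} \neq 0, \\
    g(x_{(\cdot,y)})_v, & \text{otherwise.}
  \end{cases}
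\]
\end{definition}

\begin{theorem}
\label{thm:Stack}
If $g$ satisfies the stability condition, then $g^\sharp$ is a stable eroder.
\end{theorem}

We first derive the counterexample from this.

\begin{proof}[Proof of Theorem~\ref{thm:Counter}]
Let $S = \{0,1,2\}$, let $e_1$ be the first basis vector, and define
\[
  g(x)_v =
  \begin{cases}
    1, & \text{if } x_v = 2 \text{ and } x_{v+e_1} \leq 1, \\
    0, & \text{if } x_v = 1 \text{ and } x_{v-e_1} = 0, \\
    x_v, & \text{otherwise.}
  \end{cases}
\]
The new state is $2$ exactly when $x_v = x_{v+e_1} = 2$, and it is nonzero exactly when $x_v = 2$ or $\min(x_v, x_{v-e_1}) \geq 1$.
So $g$ is monotonic, and all states are quiescent.
At level $1$, the sets $\{0\}$ and $\{e_1\}$ are $1,2$-forcing, and the sets $\{0\}$ and $\{-e_1\}$ are $0,1$-forcing.
Thus $g$ satisfies the stability condition, and $f = g^\sharp$ is a stable eroder.
It has the von Neumann neighborhood, and its only quiescent states are $0$ and $2$.

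Let $x$ be a step of type $0,2$ with normal $p$, supported on the half-space $\Omega$.
A cell between two cells of $\Omega$ lies in $\Omega$, so $f^t(x) \leq x$ for all $t$.
If $p \cdot e_1 \leq 0$, then $\Omega + e_1 \subset \Omega$, and the cells of $\Omega$ keep the state $2$.
If $p \cdot e_1 \geq 0$, then $\Omega - e_1 \subset \Omega$, and the cells of $\Omega$ stay nonzero.
Hence $h_{0,2}(p) = 0$ for all $p$.
By Proposition~\ref{prop:Wulff}, $W_{0,2} = \{0\}$ and $f$ is not $0,2$-shrinking.
\end{proof}

Compare this $f$ with the stacking of the identity map.
The latter also has the quiescent states $0$ and $2$, and it fixes every step of type $0,2$.
So the two automata have the same Gal'perin rates in every direction.
Yet one is a stable eroder, while the other never decreases a state.

In the rest of this section we prove Theorem~\ref{thm:Stack}.
An island of $g^\sharp$ is peeled from the top and from the bottom, and it may widen by a constant factor while one layer is removed.
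Two groups of errors whose heights overlap in $n$ layers can therefore interact at a distance exponential in $n$.
However, an overlap of $n$ layers wastes about $n$ errors, and this pays for the choice of their relative position.
We collect the errors into clusters according to this rule, in the spirit of the multi-scale contours of Fr\"ohlich and Spencer \cite{FS}.
We then show that every nonzero site is close to a single cluster.

Write sites as $(z,y)$, where $y$ is the height and the \emph{projection} $z = (v,t) \in \Z^d$ is a site of $g$.
For a set $A$ of sites, let $A_y = \{z \mid (z,y) \in A\}$.
Let $\Psi$ be the tame map on $\Z^d$ that Proposition~\ref{prop:Tame} gives for $g$, and let $C$ be its constant.
Put $\mu = 4C$, and fix $\Lambda$ with
\begin{equation}
\label{eq:Lambda}
  \Lambda \geq 3\mu^2, \qquad 8 \sum_{u \geq 4} \Lambda^{-u/10} \leq \frac{1}{2C} .
\end{equation}
Fix a history of $g^\sharp$ with a finite error set $E$.

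\begin{lemma}
\label{lem:Barrier}
If $A$ is finite and $\Psi(E_y \cup (A_{y-1} \cap A_{y+1})) \subset A_y$ for all $y$, then $A$ contains every nonzero site.
\end{lemma}

\begin{proof}
Suppose that this holds up to time $t-1$.
The layer at height $y$, taken up to time $t$ and then continued by $g$, is a history of $g$.
Its errors lie in $(E_y \cup (A_{y-1} \cap A_{y+1}))^{+1}$, so its nonzero sites lie in $A_y$ by Proposition~\ref{prop:Tame}.
\end{proof}

We partition $E$ into \emph{clusters}.
Each cluster $H$ carries an integer interval $[\alpha_H, \beta_H]$ of length $l_H = \beta_H - \alpha_H$.
The \emph{overlap} of two clusters is
\[
  \ov(H,H') = \min(\beta_H, \beta_{H'}) - \max(\alpha_H, \alpha_{H'}).
\]
Initially each error $(z,y)$ is a cluster with the interval $[y-4,y+4]$.
As long as two clusters have an overlap $n \geq 4$ and a distance at most $\Lambda^n$, we unite them.
The new interval is the union of the two old ones, extended by $\lfloor n/4 \rfloor$ at both ends.
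From now on, clusters are the parts of the final partition.
Thus distinct clusters satisfy
\begin{equation}
\label{eq:Separation}
  \dist(H,H') > \Lambda^{\ov(H,H')} \quad \text{whenever } \ov(H,H') \geq 4 .
\end{equation}

\begin{lemma}
\label{lem:Cluster}
Every cluster $H$ has the following properties.
\begin{enumerate}
\item[(i)] Its heights lie in $[\alpha_H + 4, \beta_H - 4]$, and $|H_y| \leq 2^{\beta_H - y - 4}$ for all $y$.
\item[(ii)] $w(H) \leq \Lambda^{0.9\, l_H}$.
\item[(iii)] It has a spanning tree whose edge lengths have product at most $\Lambda^{16|H| - 2 l_H}$.
\end{enumerate}
\end{lemma}

\begin{proof}
All three hold for single errors.
Let $H$ be formed from $H'$ and $H''$ with overlap $n$.
Both ends of the interval move outward by at least $1$, which preserves (i).
We have $l_H \geq \max(l_{H'}, l_{H''}) + \max(2, n/4)$ and $n \leq l_{H'}$.
So $l_H \geq 10$ and $n \leq 0.8\, l_H$, and
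\[
  w(H) \leq w(H') + w(H'') + \Lambda^n \leq 3 \Lambda^{0.9\, l_H - 1},
\]
which gives (ii).
For (iii), join the two trees by an edge of length at most $\Lambda^n$, and use $l_H \leq l_{H'} + l_{H''} - n/2$.
\end{proof}

The \emph{plate} $P_H \subset \Z^d$ is the smallest box that includes the projection of $H$.
For a nonempty set $\cH$ of clusters, define
\begin{align*}
  D_y &= \Psi \Bigl( D_{y+1} \cup \bigcup_{H \in \cH} H_y \cup \bigcup_{H \in \cH,\ \alpha_H = y} P_H \Bigr), \\
  U_y &= \Psi \Bigl( U_{y-1} \cup \bigcup_{H \in \cH} H_y \cup \bigcup_{H \in \cH,\ \beta_H = y} P_H \Bigr),
\end{align*}
starting from $D_y = \emptyset$ for large $y$ and $U_y = \emptyset$ for large $-y$.
These sets bound the peeling from the top and from the bottom, respectively, and they increase with $\cH$.
The \emph{droplet} $A(\cH)$ is the finite set of sites with $A(\cH)_y = D_y \cap U_y$.
We state definitions and lemmas for $D$; each has a mirror image for $U$, obtained by reversing the heights.

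Let $\Gamma$ be a component of $D_y$.
Its \emph{mountain} is the set of sites $(z,y')$ with $y' \geq y$ and $z \in \Gamma \cap D_{y'}$.
For such a site, (T1) gives $\{z\}^{+(y'-y)} \subset \Gamma$.
Hence the mountain has diameter at most $w(\Gamma)$.
A cluster of $\cH$ is \emph{present} in $\Gamma$ if it meets the mountain.
By (T3) and downward induction on $y$, some cluster is present in every component.
The \emph{owner} of $\Gamma$ is the present cluster $H$ with the largest $\beta_H$, with ties broken by a fixed order.

\begin{definition}
The set $\cH$ is \emph{rooted} at $R \in \cH$ if every $H \in \cH \setminus \{R\}$ satisfies the following condition and its mirror image.
\begin{enumerate}
\item[($*$)] Some $H'$ with $\beta_{H'} > \beta_H$ is present in the component of $D_{\alpha_H}$ that includes $P_H$.
\end{enumerate}
\end{definition}

Once $H$ satisfies ($*$), it continues to do so when $\cH$ is enlarged.
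If $\cH$ is rooted at $R$, then $\alpha_R < \alpha_H$ and $\beta_H < \beta_R$ for all other $H \in \cH$.
In particular, the heights of $A(\cH)$ lie in $[\alpha_R + 4, \beta_R - 4]$.
Moreover,
\begin{equation}
\label{eq:Live}
  \text{if $y > \alpha_R$ and $O$ owns a component of $D_y$, then $\alpha_O < y$.}
\end{equation}
Otherwise $O \neq R$, and the component includes $P_O$ and hence the component in ($*$), so $O$ is not its owner.
It follows that $R$ owns all components of $D_{\alpha_R+1}$.

\begin{lemma}
\label{lem:Size}
Let $\cH$ be rooted at $R$, and let $y > \alpha_R$.
For each $O \in \cH$, the components of $D_y$ owned by $O$ have total weight at most $\mu^{\beta_O - y}$.
\end{lemma}

\begin{proof}
We use downward induction on $y$.
We have $D_y = \Psi(\bigcup \cB)$, where $\cB$ consists of the components of $D_{y+1}$, the single points of the sets $H_y$, and the plates $P_H$ with $\alpha_H = y$.
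Label each component by its owner, and each point or plate by its cluster.
Let $H$ be a label, and call $u = \beta_H - y$ its \emph{depth}.
Every member of $\cB$ with this label contains the projection of an error of $H$ of height at least $y$.
In particular $u \geq 4$.
We also have $\alpha_H \leq y$, by \eqref{eq:Live} in the case of a component.
By the induction hypothesis and Lemma~\ref{lem:Cluster}, the members labeled $H$ have total weight at most $\mu^{u-1} + 2^{u-4} \leq 2\mu^{u-1}$ without the plate, and at most $2\Lambda^{0.9u}$ with it.

Let $\Gamma$ be a component of $D_y$ with owner $O$.
Take $\cA \subset \cB$ from (T3), and put $L = w(\Gamma) + \ell(\cA) \leq C w(\cA)$.
Suppose that $j \geq 1$ labels of depth $u$, other than $O$, occur in $\cA$.
They are present in $\Gamma$, so $u \leq \beta_O - y$.
Hence they overlap each other and $O$ by at least $u$.
Since the mountain meets both them and $O$, \eqref{eq:Separation} gives $w(\Gamma) > \Lambda^u$.

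Errors of two of these $j$ clusters with heights in $[y, y+u]$ have projections more than $\Lambda^u$ apart, again by \eqref{eq:Separation}.
So members of $\cA$ carrying two different such labels are at distance at least $\Lambda^u - 4\Lambda^{0.9u} \geq \Lambda^u/2$.
Walking around a spanning tree of a connected set that meets them all gives $2\ell(\cA) \geq (j-1)\Lambda^u/2$.
Together with $w(\Gamma) > \Lambda^u$, this shows $j \leq 4L\Lambda^{-u}$.

By \eqref{eq:Lambda}, the members of $\cA$ not labeled $O$ therefore have total weight at most $\sum_{u \geq 4} 8L\Lambda^{-u/10} \leq L/(2C)$.
So $w(\Gamma) \leq L$ is at most $2C$ times the weight of the members labeled $O$ that lie in $\Gamma$.
None of these is a plate, since $\alpha_O < y$ by \eqref{eq:Live}.
Summing over the components owned by $O$ gives at most $4C\mu^{\beta_O - y - 1} = \mu^{\beta_O - y}$.
\end{proof}

\begin{lemma}
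\label{lem:Cusp}
If $\cH$ is rooted at $R$, $y > \alpha_R$ and $z \in D_y$, then $\dist((z,y), R) \leq \mu^{2(\beta_R - y)}$.
\end{lemma}

\begin{proof}
Let $j \in (\alpha_R, y]$ be the largest height such that $R$ owns the component $\Gamma$ of $z$ in $D_j$.
It exists, since $j = \alpha_R + 1$ qualifies.
The mountain of $\Gamma$ contains $(z,y)$, meets $R$, and has diameter at most $\mu^{\beta_R - j}$ by Lemma~\ref{lem:Size}.
It remains to show that $\beta_R - j \leq 2(\beta_R - y)$, which is clear for $j = y$.

For $j < y$, let $O \neq R$ own the component of $z$ in $D_{j+1}$.
Then $\alpha_O \leq j$ by \eqref{eq:Live}.
As $z \in D_y$, the mountain of this component contains an error of height at least $y$, so $\beta_O \geq y+4$.
Hence $\ov(O,R) = l_O \geq y - j + 4$.
Both clusters are present in $\Gamma$, so \eqref{eq:Separation} gives $\mu^{2(y-j)} \leq \Lambda^{y-j} < \mu^{\beta_R - j}$.
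Thus $2(y-j) < \beta_R - j$, which is the required inequality.
\end{proof}

Two droplets \emph{touch} if they contain sites $(z,y_1)$ and $(z,y_2)$, respectively, with $|y_1 - y_2| \leq 2$.

\begin{lemma}
\label{lem:Touch}
If $\cH_1$ and $\cH_2$ are disjoint rooted sets whose droplets touch, then $\cH_1 \cup \cH_2$ is rooted.
\end{lemma}

\begin{proof}
Number the sets so that their roots satisfy $\alpha_{R_1} \leq \alpha_{R_2}$, and let $(z,y_i) \in A(\cH_i)$ be the touching sites.
Put $j = \alpha_{R_2} + 1$.
Then $\alpha_{R_1} < j \leq y_1$, because $y_2 \geq \alpha_{R_2} + 4$.
Let $\Gamma_i$ be the component of $z$ in $D_j(\cH_i)$.
The owner of $\Gamma_2$ is $R_2$.
The owner $O$ of $\Gamma_1$ has $\alpha_O \leq \alpha_{R_2}$ by \eqref{eq:Live}, and $\beta_O \geq y_1 + 4 > y_2$ as in the previous proof.

Suppose that $\beta_O \leq \beta_{R_2}$.
Then $n = \ov(O,R_2) = \beta_O - \alpha_{R_2} > y_2 - \alpha_{R_2} \geq 4$.
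Lemma~\ref{lem:Size} gives $\dist((z,y_1), O) \leq \mu^n$.
The mirror image of Lemma~\ref{lem:Cusp} gives $\dist((z,y_2), R_2) \leq \mu^{2(y_2 - \alpha_{R_2})} \leq \mu^{2n}$.
So $\dist(O,R_2) \leq \mu^n + 2 + \mu^{2n} \leq \Lambda^n$, contradicting \eqref{eq:Separation}.

Hence $\beta_O > \beta_{R_2}$.
The sets $\Gamma_1$ and $\Gamma_2$ share the point $z$, and $\Gamma_2$ meets $P_{R_2}$.
So all three lie in one component of $D_{j-1}(\cH_1 \cup \cH_2)$, and $O$ is present in it.
Thus $R_2$ satisfies ($*$) in the union.
We have also shown that $\beta_{R_1} \geq \beta_O > \beta_{R_2}$.
The mirror image of the whole argument therefore applies, and $R_2$ satisfies the mirror image of ($*$) as well.
The union is rooted at $R_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Stack}]
Each single cluster forms a rooted set.
As in the rectangles process of bootstrap percolation \cite{AL}, we unite two sets whenever their droplets touch.
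By Lemma~\ref{lem:Touch}, we end with a partition of the clusters into rooted sets $\cH_i$ whose droplets do not touch.
Let $A$ be the union of these droplets.
For each $y$, the set $E_y \cup (A_{y-1} \cap A_{y+1})$ is the union of the sets
\[
  X_i = \bigcup_{H \in \cH_i} H_y \cup \bigl( A(\cH_i)_{y-1} \cap A(\cH_i)_{y+1} \bigr).
\]
The definitions of $D_y$ and $U_y$ give $\Psi(X_i) \subset A(\cH_i)_y$, and these sets are pairwise disjoint.
By (T2) and Lemma~\ref{lem:Barrier}, every nonzero site lies in $A$.

Now consider an $\epsilon$-perturbation and a site $q$, and keep only the errors in its light cone.
If $q$ is nonzero, then it lies in a droplet, whose root $R$ satisfies $\dist(q,R) \leq \mu^{2l_R} \leq \Lambda^{l_R}$ by Lemma~\ref{lem:Cusp}.
Let $k = |R|$, and attach $q$ as an extra vertex to the tree of Lemma~\ref{lem:Cluster}(iii).
We obtain a tree rooted at $q$ whose $k$ other vertices are distinct errors, and whose edge vectors $u_1, \ldots, u_k \in \Z^{d+1}$ satisfy $\prod_i \max(1,|u_i|) \leq \Lambda^{16k}$.
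There are at most $4^k$ rooted plane trees with $k$ edges, so the number of possibilities is at most $C_3^k$, where
\[
  C_3 = 4 \Lambda^{16(d+2)} \sum_{u \in \Z^{d+1}} \max(1,|u|)^{-d-2} < \infty .
\]
Hence $q$ is nonzero with probability at most $\sum_{k \geq 1} (C_3 \epsilon)^k$, which tends to $0$ with $\epsilon$.
\end{proof}

\section{Further Results}

The stability condition can also be characterized by ordinary noise alone: it says that stability survives an occasional dilation.

\begin{corollary}
Let $S$ be a chain, and put $\Delta(x)_v = \max_{|u| \leq 1} x_{v+u}$.
Then $f$ satisfies the stability condition if and only if $\Delta \circ f^n$ is a stable eroder for all large $n$.
\end{corollary}

\begin{proof}
The two automata have the same quiescent states, since a periodic point of a monotonic map on a chain is fixed.
The map $\Delta$ adds $\sum_i |p_i|$ to every threshold in Lemma~\ref{lem:Threshold}, and the recursion \eqref{eq:MinMax} commutes with adding a constant.
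So $\Delta \circ f^n$ has the rates $n h_{a,b}(p) + \sum_i |p_i|$ and the polytopes $\bigcap_\sigma (nP_\sigma + [-1,1]^d)$.
Such a polytope has an interior point if $W_{a,b} \neq \emptyset$, and is empty for large $n$ otherwise.
For large $n$, the automaton $\Delta \circ f^n$ is thus not degenerate and has the same shrinking pairs as $f$.
Now apply Theorem~\ref{thm:Main}(b).
\end{proof}

Proposition~\ref{prop:Tame}, applied to a single box of errors, shows that an automaton satisfying the stability condition erases islands in linear time.
The nonlinear eroder of \cite{MT} is unstable.
Nevertheless, a stable eroder can be exponentially slow.

\begin{example}
\label{ex:Slow}
On $\{0,1,2\}^\Z$, let $g(x)_i = 2$ if $x_{i+1} = x_{i+2} = 2$.
Failing that, let $g(x)_i = 1$ if $x_{i-1}$ and $x_{i-2}$ are both nonzero, and $g(x)_i = 0$ otherwise.
The sets $\{1\}$ and $\{2\}$ are $1,2$-forcing, and $\{-1\}$ and $\{-2\}$ are $0,1$-forcing.
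So $g^\sharp$ is a stable eroder by Theorem~\ref{thm:Stack}.

Let $L \geq 4$ be even, and start $g$ with $2$-states on $[0,L]$.
By induction on $t \leq L/2$, after $t$ steps there are $2$-states on $[-t, L-2t]$ and nonzero states on $[-t,L+t]$.
Under $g^\sharp$, a rectangle $[0,L] \times [-n,n]$ of $2$-states therefore produces a translate of $[0,2L] \times [-n+1,n-1]$ in $L/2+1$ steps.
In particular, the island $[0,4] \times [-n,n]$ survives for at least $2^n$ steps when $n \geq 1$.
\end{example}

For partially ordered states, this leads to an automaton whose stability cannot be checked one level at a time.

\begin{example}
Let $f_1$ be the automaton $g^\sharp$ of Example~\ref{ex:Slow}, and let $f_2$ be the same automaton with the two axes exchanged.
Give $\{0,1,2\}^2$ the product order.
Define $f(x,x') = (f_1(x), x'')$, where $x''_v = 2$ if $x_v \neq 0$, and $x''_v = f_2(x')_v$ otherwise.
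The restrictions of $f$ to the intervals $[(0,0),(0,2)]$ and $[(0,2),(2,2)]$ are the stable eroders $f_2$ and $f_1$.

For $n \geq 2$, an island $[0,4] \times [-2n,2n]$ of top states produces a translate of $[0,2^{n+2}] \times [-n,n]$ in the first component.
This rectangle is copied to the second component, where it survives for $2^{2^n}$ steps.
Let errors produce the top state independently with probability $\epsilon$.
A site at a sufficiently late time then has $2^{2^n}$ independent chances of being made nonzero by such an island, one for each age of the island, and each has probability at least $\epsilon^{5(4n+1)}$.
Letting $n \to \infty$ shows that $f$ is not a stable eroder.
\end{example}

Theorem~\ref{thm:Main} decides stability at all scales for every monotonic CA.
It decides ordinary stability except for the degenerate automata in dimension $d \geq 2$ that fail the stability condition.
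Section~\ref{sec:Counter} shows that both answers occur in this class, and that the Gal'perin rates do not tell them apart.
We do not know whether ordinary stability is decidable within it.

\end{document}
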